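# Stopping chaotic transport at any amplitude with an arbitrarily small Hamiltonian control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that chaotic transport in a Hamiltonian system can be stopped by a control term that is as small as one wishes, together with its gradient, whatever the amplitude and time dependence of the perturbation. Almost every controlled trajectory is confined, and the mean square displacement stays bounded. For a model of turbulent ${\bf E}\times{\bf B}$ drift, this makes the diffusion coefficient exactly zero. Lower bounds show that the resulting relation between control field and confinement length is optimal.

## 1. Introduction

Let $H_0+\epsilon V$ be a perturbation of an integrable Hamiltonian. We ask how small a control term $f$ can be if $H_0+\epsilon V+f$ is to show no transport.

The reference answer is the method of Vittot [1], applied to the ${\bf E}\times{\bf B}$ drift by Ciraolo et al. [2,3]. It gives a series $f=O(\epsilon^2)$ that makes the drift Hamiltonian conjugate to $H_0$. For a potential with several frequencies, Ref. [3] finds numerically that the first term of this series lowers the diffusion coefficient $D$. The gain weakens as the amplitude grows, and is eventually reversed.

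Later work localized the control and built exact barriers, again with quadratic terms [4–6], or used normal forms of higher order [7]. For analytic periodic forcing, Neishtadt's theorem [8] shows that an exponentially small term restores integrability. However, this requires small $\epsilon$, and particles still escape along any open level lines of the averaged Hamiltonian. In all these constructions, the perturbation dictates the size of the control.

Here the size of the control is prescribed freely. For every $\epsilon,\kappa,\delta>0$ we construct a smooth $f$ with $|f|\le\kappa$ and $|\nabla f|\le\delta$ such that almost every trajectory is bounded and the mean square displacement satisfies
$$
\sup_{t\ge0}\ \langle r^2(t)\rangle^{1/2}\le C\,\frac{\epsilon\sup|V|}{\delta}.
$$
In particular $D=0$. The result holds for any number of degrees of freedom and any time dependence, and the bound is sharp up to the constant (Section 2).

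Section 3 treats the model of Ref. [3]. For small $\epsilon$, and under an open condition on the phases, we find that the best confinement length is of order $\epsilon^2/\delta$. We also show that no control of size $o(\epsilon^2)$ confines all trajectories uniformly. Going below the order $\epsilon^2$ therefore forces one to allow exceptional trajectories.

The gain in size is paid for in simplicity. Our control is built from $V$ at all times, need not be quasiperiodic, and has no uniform bound on its second derivatives. We do not claim that the controlled system is integrable.

## 2. Control of Hamiltonian systems by arbitrarily small terms

The phase space is $\mathbb R^d\times\mathbb T^{2n-d}$, with $1\le d\le 2n$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Its coordinates form $n$ canonical pairs, and $I\in\mathbb R^d$ denotes the unbounded ones. The vector field $X_H$ is defined by $X_H\cdot\nabla G=\{H,G\}$, and $|E|$ is the volume of a set $E$. In this section, constants $C$ depend only on $n$.

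We absorb $\epsilon$ into $V$ and consider $H=H_0+V$, where $H_0$ and $V$ are smooth functions of the phase space variables and of $t\ge0$, with
$$
\{H_0,I\}=0,\qquad 0<M:=\sup|V|<\infty,\qquad \sup|\nabla V|+\sup\|\nabla^2H\|<\infty. \tag{1}
$$
In action-angle variables, $d=n$ and $I$ is the vector of actions. For the drift problem, $d=2n=2$ and $H_0=0$.

We first show that a control can sort the contents of a cube with a gradient bound that does not depend on the accuracy required.

**Proposition 1.** *Let $Q\subset\mathbb R^{2n}$ be a coordinate cube of side $\lambda$. Let $(E_\alpha)$ and $(E'_\alpha)$ be countable measurable partitions of $Q$ with $|E_\alpha|=|E'_\alpha|$. For every $\eta>0$ there is a smooth Hamiltonian $G$, compactly supported in $\operatorname{int}Q\times(0,1)$, with time-one map $g$, such that*
$$
|G|\le\eta,\qquad |\nabla G|\le 50n\lambda,\qquad \sum_\alpha|g(E_\alpha)\setminus E'_\alpha|\le\eta .
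$$

*Proof.* Cut $Q$ into $N^{2n}$ equal cells. Finitely many indices $\alpha$ account for all but a small volume. For large $N$, the corresponding sets of each partition are close in measure to disjoint unions of cells. After discarding cells of small total volume, the unions for $E_\alpha$ and $E'_\alpha$ have the same number of cells.

It is therefore enough to realize a given permutation of cells, that is, to send each point outside a set of arbitrarily small volume into the image of its cell. Under composition, these exceptional volumes at most add up. We use two facts on permutations [9].

(a) A permutation of a finite product $X\times Y$ is a product of three permutations, which change only the $X$, the $Y$ and the $X$ coordinate respectively.

(b) A permutation of an $N\times N$ grid is a product of $3N$ rounds, each consisting of disjoint exchanges of adjacent cells.

Let $n=1$. On the rectangle $[-1,1]\times[-\frac12,\frac12]$, put $u=(x^{2p}+(2y)^{2p})^{1/2p}$ with $p$ a large integer. Then $|\nabla u|\le2$, and the area $A_p\le 2$ of $\{u\le1\}$ tends to $2$. Take a smooth $\chi$ with values in $[0,1]$, supported in $(0,1)$ and equal to $1$ on most of this interval. Set
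$$
h=-A_p\int_u^\infty s\chi(s)\,ds .
$$
This function is smooth and supported inside the rectangle, with $|h|\le1$ and $|\nabla h|\le4$. Where $\chi(u)=1$, an orbit encloses the area $2h+\mathrm{const}$, so its period is $2$. By central symmetry, the time-one map there is $z\mapsto-z$. Thus $h$ exchanges the two unit squares, up to an arbitrarily small area.

With $r=\lambda/N$, each round of (b) is realized by translated and rotated copies of $r^2h(z/r)$. Run the rounds successively, each multiplied by a smooth function of time with integral $1$ and values in $[0,6N]$. This gives $|\nabla G|\le24\lambda$ and $|G|\le6\lambda^2/N$. Subdividing the cells beforehand makes $|G|$ as small as desired.

For $n>1$, apply (a) inductively. The permutation becomes a product of $2n-1$ permutations, each changing only one canonical pair $z_i$, in a way that depends on the cell $c$ of the other variables $z'$. We realize such a factor by
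$$
\sum_c\chi_c(z')\,G_c(z_i,t).
$$
Here $G_c$ comes from the case $n=1$, and $0\le\chi_c\le1$ is supported inside $c$ and equals $1$ on an open subset of nearly full volume. On this subset, $z'$ is constant and $z_i$ follows $G_c$. Choose $\chi_c$ first, and then $|G_c|$ so small that $|G_c||\nabla\chi_c|\le\lambda$. The gradient is then at most $25\lambda$. Running the $2n-1$ factors in unit time proves the claim. $\square$

We now fix $\delta>0$ and set
$$
L=1600\,e\,n^24^n\,\frac M\delta,\qquad R=\frac{\pi}{N_0},\qquad \tau=\frac{400nR}{\delta}, \tag{2}
$$
where the integer $N_0\ge2$ is so large that
$$
\tau\le1,\qquad \tau\sup\|\nabla^2H\|\le\ln2,\qquad 4\sqrt{2n}\,R+\tau\sup|\nabla V|\le L. \tag{3}
$$
For $0\le s\le\tau$, let $\phi_j^s$ be the flow of $H$ from time $j\tau$ to time $j\tau+s$, and write $\phi_j=\phi_j^\tau$. These maps and their inverses are $2$-Lipschitz, and they change $I$ by at most $\tau\sup|\nabla V|$. The cubes of the grid of mesh $R$ are called *boxes*. Two boxes are adjacent, written $B\sim B'$, if they share a face.

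Each particle will be given a *home* $a\in R\mathbb Z^d$. Let $\rho$ be the probability density on $\mathbb R^d$ proportional to $\exp(-\sqrt{1+|I|^2/L^2})$, and put
$$
\rho_a(I)=\int_{a+[0,R]^d}\rho(I-b)\,db,\qquad m_a(B)=\int_B\rho_a,\qquad \mu_a(B,B')=\min\big(m_a(B),m_a(B')\big).
$$
Using (1), we have
$$
\sum_a\rho_a=1,\qquad|\nabla\rho_a|\le\frac{\rho_a}L,\qquad \{H,\rho_a\}=-\operatorname{div}(VX_{\rho_a}). \tag{4}
$$
These relations contain the idea of the method. The density $\rho_a$ would be stationary if the particles with home $a$ received the extra velocity $VX_{\rho_a}/\rho_a$, whose size is at most $M/L$. The extra currents $VX_{\rho_a}$ sum to zero, so they can be produced by exchanging particles with different homes.

To keep track of the exchanges, we call *plan* a sequence $(P_l)_{l\ge0}$ of nonnegative summable arrays, indexed by pairs of boxes, such that
$$
\sum_BP_l(B,B')=\sum_{B''}P_{l+1}(B',B'').
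$$
Its marginals are $P_l(B)=\sum_{B'}P_l(B,B')$. Its mass $\sum_BP_l(B)$ does not depend on $l$. A plan is *bounded* if one finite set of boxes carries all its marginals.

**Proposition 2.** *There are plans $F^a$, $a\in R\mathbb Z^d$, such that for all $j\ge0$:*

(i) *$F^a_{2j}(B)=m_a(B)$ and $F^a_{2j+1}(B,B')=\int_{\phi_j(B)\cap B'}\rho_a$;*

(ii) *$F^a_{2j}(B,B')\ge\mu_a(B,B')/(16n)$ if $B'=B$ or $B'\sim B$, and it vanishes otherwise;*

(iii) *$\sum_aF^a_{2j}(B,B')$ is symmetric in $B$ and $B'$.*

*Proof.* For $B\sim B'$, define
$$
J_a(B,B')=\int_0^\tau ds\int_{\phi_j^s(B\cap B')}VX_{\rho_a}\cdot\mathbf n\,d\sigma ,
$$
where $V$ is evaluated at time $j\tau+s$ and the normal $\mathbf n$ points out of $\phi_j^s(B)$. This quantity is antisymmetric in $B,B'$. By (4) and the divergence theorem,
$$
\sum_aJ_a=0,\qquad \int_{\phi_j(B)}\rho_a=m_a(B)-\sum_{B'\sim B}J_a(B,B'). \tag{5}
$$
The moving face has area at most $(2R)^{2n-1}$. By (3), the values of $I$ on it are within $L$ of all those on $B\cup B'$. Hence $\rho_a\le e\,\mu_aR^{-2n}$ on it, and (2) gives
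$$
|J_a|\le\tau M(2R)^{2n-1}\frac{e\,\mu_a}{LR^{2n}}=\frac{\mu_a}{8n}.
$$
Set
$$
F^a_{2j}(B,B')=\frac{\mu_a(B,B')}{8n}+\frac{J_a(B,B')}2\qquad(B'\sim B).
$$
This lies between $\mu_a/(16n)$ and $3\mu_a/(16n)$. Choose $F^a_{2j}(B,B)$ so that the marginal is $m_a(B)$. A box has $4n$ neighbours, so $F^a_{2j}(B,B)\ge m_a(B)/4$.

Define the odd terms by (i). By (5), the column sums of $F^a_{2j}$ are the row sums of $F^a_{2j+1}$. The column sums of the latter are $m_a(B')$, so $F^a$ is a plan. Finally, (iii) follows from $\sum_aJ_a=0$. $\square$

The densities $\rho_a$ have unbounded support, so a particle following $F^a$ could make longer and longer excursions. The next statement lets us exclude this.

**Proposition 3.** *Each $F^a$ is a countable sum $\sum_kF^{a,k}$ of bounded plans.*

*Proof.* Call a plan $P$ good if $\gamma F^a\le P\le F^a$ for some $\gamma>0$, and if its marginals coincide at all multiples of some even integer $T_0>0$. The plan $F^a$ is good.

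Given a good $P$, we construct a bounded plan $P'\le P$ that has at least a quarter of its mass and whose marginals coincide at all multiples of some $T\in T_0\mathbb N$. Then $P-P'/2$ is good and has at most $7/8$ of the mass of $P$. Iterating proves the proposition.

Normalize $P$ to mass $1$. Let $(\xi_l)$ be the Markov chain on boxes for which $(\xi_l,\xi_{l+1})$ has law $P_l$, and let $\nu>0$ be its law at the multiples of $T_0$. Fix a finite set of boxes $\Lambda$ with $\nu(\Lambda)\ge3/4$. We claim that, for $T\in T_0\mathbb N$ large enough,
$$
\pi_i(B,B'):=\Pr\big(\xi_{iT}=B,\ \xi_{(i+1)T}=B'\big)\ge\tfrac12\nu(B)\nu(B') \tag{6}
$$
for all $i\ge0$ and $B,B'\in\Lambda$.

For $l\ge iT$, put $h_l(B_1)=\Pr(\xi_{iT}=B\mid\xi_l=B_1)$ and $Y_l=h_l(\xi_l)$. By the Markov property, $Y_l$ is a reverse martingale with values in $[0,1]$ and mean $\nu(B)$. Its variance is therefore nonincreasing, and $\sum_l\mathbb E(Y_l-Y_{l+1})^2\le1$. Hence some even $l\in[iT,(i+1)T)$ satisfies
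$$
\sum_{B_1,B_2}P_l(B_1,B_2)\big(h_l(B_1)-h_{l+1}(B_2)\big)^2\le 2/T .
$$
For $B_1\sim B_2$, the weights of $(B_1,B_2)$ and $(B_2,B_2)$ have positive lower bounds independent of $l$, by Proposition 2(ii). So the oscillation of $h_l$ on any fixed finite set tends to $0$ as $T\to\infty$, uniformly in $i$. The law of $\xi_l$ is dominated by a fixed multiple of the summable weights $m_a$. Thus the variance of $Y_l$ tends to $0$, and so does that of $Y_{(i+1)T}$. It follows that $h_{(i+1)T}\to\nu(B)$ on $\Lambda$, uniformly in $i$, which proves (6).

Let $w_i=\nu(B)\nu(B')/(2\pi_i(B,B'))$ on $\Lambda\times\Lambda$, and $w_i=0$ elsewhere. For $iT\le l<(i+1)T$, set
$$
P'_l(B_1,B_2)=\mathbb E\big[w_i(\xi_{iT},\xi_{(i+1)T})\,\mathbf 1_{\{\xi_l=B_1,\ \xi_{l+1}=B_2\}}\big].
$$
By (6), $P'\le P$. At multiples of $T$, the incoming and outgoing marginals both equal $\frac12\nu(\Lambda)\,\nu\mathbf 1_\Lambda$. So $P'$ is a plan, of mass $\nu(\Lambda)^2/2>1/4$. It is bounded because it charges only boxes reached from $\Lambda$ in at most $T$ jumps, and the jumps have bounded length. $\square$

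We can now construct the control term.

**Theorem.** *Assume (1). For all $\delta,\kappa>0$ there is a smooth $f$, with $|f|\le\kappa$ and $|\nabla f|\le\delta$, such that the flow of $H_0+V+f$ has the following properties.*

(i) *For almost every initial condition, $\sup_{t\ge0}|I(t)|<\infty$.*

(ii) *If $W$ is the product of $\mathbb T^{2n-d}$ with a cube of $\mathbb R^d$ of side at least $M/\delta$, then*
$$
\sup_{t\ge0}\ \frac1{|W|}\int_W|I(t)-I(0)|^2\le C\,\frac{M^2}{\delta^2}. \tag{7}
$$

*If $H_0$ and $V$ are $2\pi$-periodic in $I$, then $f$ can be chosen $2\pi$-periodic in $I$.*

*Proof.* We call $\alpha=(a,k)$ a *type*, with home $a$, and write $F^\alpha=F^{a,k}$. Since $\sum_a\rho_a=1$, Proposition 2(i) allows us to choose measurable partitions $(E^j_\alpha)_\alpha$ of phase space such that
$$
|E^0_\alpha\cap B|=F^\alpha_0(B),\qquad |E^{j+1}_\alpha\cap\phi_j(B)\cap B'|=F^\alpha_{2j+1}(B,B').
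$$
Because $F^\alpha$ is a plan, the row sums of $F^\alpha_{2j}$ are the volumes $|E^j_\alpha\cap B|$, and its column sums are the volumes $|\phi_j^{-1}(E^{j+1}_\alpha)\cap B'|$.

*The control.* Call even blocks the cubes of the grid of mesh $2R$, and odd blocks their translates by $(R,\dots,R)$. Two adjacent boxes lie in exactly one common block. Choose an intermediate partition $(E''_\alpha)$ with
$$
|E''_\alpha\cap B|=|E^j_\alpha\cap B|+\sum_{B'}\big(F^\alpha_{2j}(B',B)-F^\alpha_{2j}(B,B')\big),
$$
where $B'$ runs over the neighbours of $B$ in its even block. This is possible because the right-hand sides are nonnegative and, by Proposition 2(iii), their sum over $\alpha$ is $|B|$.

In each even block, $E^j_\alpha$ and $E''_\alpha$ have equal volumes. In each odd block, so do $E''_\alpha$ and $\phi_j^{-1}(E^{j+1}_\alpha)$. Apply Proposition 1 in all even blocks during a time $\tau/2$, and then in all odd blocks during a time $\tau/2$. This gives a Hamiltonian $G_j$ on $[0,\tau]$, with flow $g_j^s$, such that
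$$
|\nabla G_j|\le\frac2\tau\,50n\,(2R)=\frac\delta2,\qquad |G_j|\le\frac{2\eta}\tau .
$$
Define
$$
f(z,j\tau+s)=G_j\big((\phi_j^s)^{-1}z,\ s\big). \tag{8}
$$
The function $f$ is smooth, since it vanishes in a neighbourhood of each hypersurface $t=j\tau$, and $|\nabla f|\le\delta$. During step $j$, the flow of $H+f$ is $\phi_j^s\circ g_j^s$. By (3), it changes $I$ by at most $L$.

Taking $\eta=\eta_j$ small enough, we have $|f|\le\kappa$, and step $j$ sends each $E^j_\alpha$ into $E^{j+1}_\alpha$ outside a set $Z_j$ with
$$
|Z_j\cap B|\le2^{-j}|B|\quad\text{for every box }B .
$$
In the periodic case, $2\pi\mathbb Z^d$ acts freely on homes, boxes and blocks, and permutes the plans $F^a$. We then make each choice for one element of each orbit and translate it, so that $f$ is periodic.

*Bounded trajectories.* Enlarging $W$ by a factor that depends only on $n$, we may assume that its side is at least $L$. Let $W_i$ be $W$ enlarged by $iL$ in every direction, so that $|W_i|\le(2i+1)^d|W|$. Put $S_0=W$. For $i\ge1$, let $S_i$ be the set of initial conditions in $W$ whose trajectory is in $Z_{i-1}$ at time $(i-1)\tau$. Since the flow preserves volume,
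$$
|S_i|\le2^{1-i}|W_i| . \tag{9}
$$
By the Borel–Cantelli lemma, almost every trajectory eventually keeps a fixed type $\alpha$. The plan $F^\alpha$ is bounded, so up to null sets all the $E^j_\alpha$ lie in one bounded region. This proves (i).

*Mean square displacement.* Let $E^j_a=\bigcup_kE^j_{a,k}$. Then $|E^j_a\cap B|=m_a(B)$, and the exponential decay of $\rho$ gives
$$
\int_{E^j_a}|I-a|^8\le CL^8R^d,\qquad |E^i_a\cap W_i|\le CR^de^{-\operatorname{dist}(a,W_i)/2L},
$$
where the distance is measured in the variable $I$.

Write $I_j=I(j\tau)$. For $i\le j$, let $\Omega_{ij}\subset W$ be the set of initial conditions having the same home at times $i\tau$ and $j\tau$. On the part with home $a$, use $|I_j-I_i|\le|I_j-a|+|I_i-a|$ and the Cauchy–Schwarz inequality. Summing over $a$, we get
$$
\int_{\Omega_{ij}}|I_j-I_i|^4\le CL^4\sum_aR^de^{-\operatorname{dist}(a,W_i)/4L}\le CL^4|W_i| . \tag{10}
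$$
Fix $j$. For an initial condition in $W$, let $i\le j$ be the largest index such that it belongs to $S_i$. It then belongs to $\Omega_{ij}$, and $|I_j-I_0|\le iL+|I_j-I_i|$. By (9), (10) and the Cauchy–Schwarz inequality,
$$
\int_W|I_j-I_0|^2\le CL^2\sum_{i\ge0}\Big(i^2|S_i|+|S_i|^{1/2}|W_i|^{1/2}\Big)\le CL^2|W| .
$$
Intermediate times add at most $L$ to the displacement. With (2), this proves (7). $\square$

The order $M/\delta$ cannot be improved. In the plane, take $H=V=M\cos x$ and any control with $|\nabla f|\le\delta\le M/4$. The particles starting with $x\in[\pi/3,2\pi/3]$ modulo $2\pi$ remain in $[\pi/6,5\pi/6]$ modulo $2\pi$ until $t=\pi/(6\delta)$. Throughout that time, $\dot y\le-M/4$. One sixth of all particles therefore travel at least $\pi M/(24\delta)$.

*Remark.* Burago, Ivanov and Novikov [10] showed that a single particle with small speed of its own can reach any point of an incompressible flow with small mean drift. Kryzhevich and Stepanov [11] obtained recurrence for steady flows by a small correction that makes a slowly decaying weight invariant. Relation (4) uses the same idea. Their correction need not preserve volume, whereas here one Hamiltonian must act on all particles at once.

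Superposing phases of total density one goes back to Brenier's generalized flows [12]. Without the bounds on $G$, Proposition 1 is essentially a lemma of Katok [13], and its proof for $n=1$ follows Shnirelman's discrete flows [14].

## 3. Application to the ${\bf E}\times{\bf B}$ drift model

In rescaled units, a guiding centre ${\bf x}=(x,y)$ obeys $\dot x=-\partial_yH$ and $\dot y=\partial_xH$, where $H$ is the electric potential. The model of Ref. [3] is $H=\epsilon V$ with
$$
V({\bf x},t)=\sum_{k=1}^K\ \sum_{{\bf p}\in\{1,\dots,N\}^2}\frac{a_k}{|{\bf p}|^3}\sin({\bf p}\cdot{\bf x}+\varphi_{k{\bf p}}-\omega_kt),\qquad\omega_k\ne0. \tag{11}
$$
The numbers $\kappa$ and $\delta$ now bound the potential and the electric field of the control. Let $\langle r^2(t)\rangle$ be the average of $|{\bf x}(t)-{\bf x}(0)|^2$ over initial conditions in $[0,2\pi]^2$, and let $D=\lim_{t\to\infty}\langle r^2(t)\rangle/t$.

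**Proposition 4.** *For all frequencies and phases, and all $\epsilon,\delta,\kappa>0$, there is a smooth, spatially periodic control with $|f|\le\kappa$ and $|\nabla f|\le\delta$ for which almost every trajectory is bounded and*
$$
\sup_{t\ge0}\ \langle r^2(t)\rangle^{1/2}\le C\epsilon\sup|V|/\delta ,
$$
*where $C$ is an absolute constant. In particular $D=0$.*

*Proof.* Apply the Theorem with $n=1$, $d=2$ and $H_0=0$, taking for $W$ a large square made of period cells. $\square$

Ref. [3] draws its initial conditions from the unit square. This multiplies the bound on $\langle r^2\rangle$ by at most $4\pi^2$, so $D$ is still zero.

*Remark.* The control field may even die out in time. Fix $0<\beta<1/2$ and restart the construction at times $s_i\in[2^i-1,2^i]$, with $s_0=0$ and each later $s_i$ at the end of a step. On $[s_i,s_{i+1}]$, replace $\delta$ by $2^{-(i+2)\beta}\delta$. Then $|\nabla f|\le\delta(1+t)^{-\beta}$. The flow preserves area on the torus, so the bounds for successive intervals can be added by Minkowski's inequality. This gives $\langle r^2(t)\rangle=O(t^{2\beta})$, and again $D=0$.

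We finally turn to small $\epsilon$. Define the optimal confinement length by
$$
\mathcal L(\epsilon,\delta)=\inf_{|\nabla f|\le\delta}\ \sup_{t\ge0}\ \langle r^2(t)\rangle^{1/2},
$$
where the infimum is over all smooth controls, periodic or not. As in Ref. [3], let $\mathcal R$ be the time average, and let $\Gamma U$ be the time primitive of $U-\mathcal RU$ with zero average. Put
$$
\Phi=\tfrac12\mathcal R\{\Gamma V,V\}.
$$
Up to sign, this is the time average of the leading control term $f_2$ of Ref. [3]. We assume:

**(O)** $\Phi$ has a non-contractible level curve on $\mathbb T^2$ along which $\nabla\Phi\ne0$.

This condition is open in the phases. For an example, take $N=2$, distinct positive frequencies, $\varphi_{k,(2,2)}=\pi$, and all other phases zero. Then $\Phi$ is a positive multiple of
$$
\frac{\sin y-\sin x}{\sqrt{128}}+\frac{\sin(y-x)}{\sqrt{125}} .
$$
On the diagonal, $\Phi=0$ and $\partial_y\Phi>0$, so (O) holds.

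**Proposition 5.** *Assume (O) and fix an integer $q\ge3$. There are constants $c,C>0$, depending on $V$ and $q$, such that the following holds for all small $\epsilon$.*

(i) *If $\epsilon^q\le\delta\le c\epsilon^2$, then $\ c\,\epsilon^2/\delta\le\mathcal L(\epsilon,\delta)\le C\epsilon^2/\delta$.*

(ii) *If $f$ is smooth, has bounded gradient and satisfies $|f|\le c\epsilon^2$, then for every $t>0$ some trajectory has $|{\bf x}(t)-{\bf x}(0)|\ge c\epsilon^2t-C$.*

*Proof.* We start with classical averaging. Let $\Psi^\sigma_t$ be the flow of a function $S(\cdot,t)$ with $t$ frozen. The change of variables $\Psi_t^{\epsilon^s}$ turns $H$ into
$$
H\circ\Psi_t^{\epsilon^s}-\int_0^{\epsilon^s}\partial_tS\circ\Psi_t^\sigma\,d\sigma .
$$
If $U$ is the coefficient of $\epsilon^s$ in $H$, the choice $S=\Gamma U$ replaces it by $\mathcal RU$ and leaves the lower orders unchanged. For $s=1$, the result is $\frac12\epsilon^2\{\Gamma V,V\}+O(\epsilon^3)$. Every coefficient is a finite sum of harmonics, so no condition on the frequencies is needed.

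After the steps $s=1,\dots,q-1$, we have an area-preserving change of variables ${\bf x}=\Psi_t({\bf w})={\bf w}+O(\epsilon)$ in which the controlled Hamiltonian reads
$$
\epsilon^2\Phi_\epsilon({\bf w})+\epsilon^qU_\epsilon({\bf w},t)+f\circ\Psi_t,\qquad \Phi_\epsilon=\Phi+O(\epsilon),\quad U_\epsilon=O(1). \tag{12}
$$
These estimates hold in $C^2$, uniformly in $t$. The functions $\Psi_t-\mathrm{id}$, $\Phi_\epsilon$ and $U_\epsilon$ are spatially periodic.

Apply the Theorem to the first two terms of (12), with $\delta/2$ in place of $\delta$, and return to the variable ${\bf x}$. This gives $\mathcal L\le C(\epsilon^2/\delta+\epsilon)$, which is the upper bound in (i).

By (O), $\Phi_\epsilon$ has a band of regular non-contractible level curves. A lift of this band to the plane has action-angle variables $(A,\theta)\in[-2b,2b]\times\mathbb R$ in which
$$
\Phi_\epsilon=h(A),\qquad h'\ge v,\qquad|\nabla A|+|\nabla\theta|\le C,\qquad|{\bf w}-\theta{\bf k}|\le C .
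$$
Here ${\bf k}\in2\pi\mathbb Z^2\setminus\{0\}$, and $b,v>0$ do not depend on $\epsilon$.

In the range of (i), Eq. (12) gives $|\dot A|\le C\delta$ and $\dot\theta\ge v\epsilon^2/2$ inside the band. The particles starting with $|A|\le b$ fill a fixed fraction of the torus. They remain in the band for a time $b/(C\delta)$, and so travel a distance at least $c'\epsilon^2/\delta-C$ for some $c'>0$. For $c$ small enough, this proves the lower bound.

For (ii) we use Hofer's energy-capacity inequality [15], following the argument of Polterovich and Siburg [16]. The inequality says that if the time-$t$ map of a compactly supported Hamiltonian $G$ on the plane moves a bounded open topological disc off itself, then $\int_0^t(\max G-\min G)\,ds$ is at least the area of the disc.

Let $\psi^t$ be the flow of (12) and $\phi^t$ that of $\epsilon^2\Phi_\epsilon$. The flow $(\phi^t)^{-1}\circ\psi^t$ is generated by $(\epsilon^qU_\epsilon+f\circ\Psi_t)\circ\phi^t$. For small $c$ and $\epsilon$, this function is at most $bv\epsilon^2/4$ in absolute value. Consider the disc
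$$
\Delta=\{|A|<b,\ 0<\theta<v\epsilon^2t/2\},\qquad|\Delta|=bv\epsilon^2t .
$$
Cut off the generating Hamiltonian outside a compact neighbourhood of the trajectories of $\Delta$ up to time $t$. Its integrated oscillation is then at most $|\Delta|/2$, so it does not move $\Delta$ off itself. In other words, $\psi^t(\Delta)$ meets $\phi^t(\Delta)$. The latter set lies in $\{\theta>v\epsilon^2t\}$, at distance at least $|{\bf k}|v\epsilon^2t/2-C$ from $\Delta$. This proves (ii). $\square$

A conjugacy to $H_0$ at bounded distance from the identity, such as the one used in Ref. [3], bounds all displacements uniformly. Under (O), Proposition 5(ii) shows that this requires a control of order $\epsilon^2$. Proposition 4 shows that there is no such threshold, at any amplitude, for confining almost every particle and cancelling the diffusion coefficient.
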